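\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\vep}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{definition}[subsubsection]{Definition}
\numberwithin{equation}{subsection}

\title[Fully nonlinear operators with BMO drift]{Loss of continuity for fully nonlinear parabolic integro-differential operators with divergence-free BMO drift}
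\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the H\"older estimate of Caffarelli and Vasseur for critical drift-diffusion equations has no fully nonlinear version. For every nonlinear Isaacs operator of order one with homogeneous symmetric kernels, in every dimension $n\ge2$, we construct a divergence-free drift in $L^\infty_t\BMO_x$ for which a solution with smooth initial data develops a jump across a sphere in finite time. For Bellman operators the $\BMO$ bound does not depend on how weak the nonlinearity is. The same jump occurs when the linear equation is perturbed by an arbitrarily small uniformly continuous coefficient, or by a sublinear Hamiltonian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we prove that two basic H\"older estimates for integro-differential equations of order one cannot be combined. The first is the Krylov--Safonov estimate for fully nonlinear parabolic operators \cite{KL,S1,CD}. The second is the De Giorgi estimate of Caffarelli and Vasseur \cite{CV} for a linear operator with a divergence-free drift in $\BMO$. For Isaacs operators with homogeneous kernels, we find that the second estimate fails as soon as the operator is not linear.

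\subsection{Operators}
Throughout, $n\ge2$ and the order is $\sigma=1$. Following \cite{CS,KL}, we write $\mu(u,x,y,t)=u(x+y,t)+u(x-y,t)-2u(x,t)$ and denote by $\fL$ the class of operators
\begin{equation}
\cL u(x,t)=\int_{\R^n}\mu(u,x,y,t)K(y)\,dy,\qquad
\frac{\lambda}{|y|^{n+1}}\le K(y)=K(-y)\le\frac{\Lambda}{|y|^{n+1}},
\end{equation}
where $0<\lambda\le\Lambda$. The subclass $\fL_*$ consists of the operators whose kernel is homogeneous of degree $-n-1$. The model case is $-(-\Delta)^{1/2}$. An \emph{Isaacs operator} is an operator
\begin{equation}\label{eq-isaacs}
\cI u=\inf_\beta\sup_\alpha\cL_{\alpha\beta}u\qquad\text{or}\qquad
\cI u=\sup_\beta\inf_\alpha\cL_{\alpha\beta}u,\qquad \cL_{\alpha\beta}\in\fL .
\end{equation}
Bellman operators $\sup_\alpha\cL_\alpha u$, and among them the Pucci operator $\cM^+_{\fL}u=\sup_{\cL\in\fL}\cL u$, are special cases.

\subsection{Main equation}
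We study the Cauchy problem
\begin{equation}\label{eq-main}
u_t+b\cdot\n u=\cF u\ \text{ in }\R^n\times(0,T),\qquad u(\cdot,0)=u_0,
\end{equation}
mainly for $\cF=\cI$. A \emph{solution} is a bounded continuous viscosity solution. Our coefficients will be smooth for $t<T$, so existence and uniqueness on $[0,T)$ are standard \cite{JK,BI}.

\begin{definition}
A $B$-drift is a vector field $b\in C^\infty(\R^n\times[0,T))$, supported in $B_1\times[0,T)$, such that
\[
\dv b=0,\qquad \sup_{t<T}\|b(\cdot,t)\|_{\BMO}\le B,\qquad
\lim_{t\to T}\|b(\cdot,t)\|_{L^r}=0\ \text{ for all }1\le r<\infty .
\]
\end{definition}

We take any smooth initial datum with
\begin{equation}\label{eq-data}
\chi_{B_{3/4}}\le u_0\le\chi_{B_{7/8}}.
\end{equation}
Given $\delta\in(0,1/2)$, we look for a $B$-drift for which the solution satisfies
\begin{equation}\label{eq-jump}
\liminf_{t\to T}u(x,t)\ge1-\delta\ \text{ if }|x|<1,\qquad
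u(x,t)\le\delta\ \text{ if }|x|\ge1,\ t<T.
\end{equation}
This is a jump across the unit sphere. It excludes every modulus of continuity that depends on the drift only through its norm in $L^\infty_t\BMO_x$.

Theorem \ref{thm-isaacs} produces such a jump, for $u$ or for $-u$, for \emph{every nonlinear} Isaacs operator built from $\fL_*$. Theorem \ref{thm-weak} shows that the value $B=C(n)\Lambda$ works for all such Bellman operators and for $\cM^+_\fL$. For example, one constant $B$ works for all the equations
\[
u_t+b\cdot\n u+(-\Delta)^{1/2}u=\vep\,\bigl|(-\Delta)^{1/2}u\bigr|,\qquad 0<\vep<1 .
\]
That theorem also treats the linear operator $a(x,t)\cL$ with $a$ uniformly continuous and arbitrarily close to $1$. Finally, it treats $\cL u+H(|\n u|)$, where $H$ may grow like an arbitrarily small power and is thus of lower order in the sense of scaling.

\subsection{Known results and Key Observations}
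Without drift, H\"older estimates for \eqref{eq-isaacs} were obtained by Caffarelli and Silvestre \cite{CS} in the elliptic case; see Kim and Lee \cite{KL} for the parabolic case. At order one a drift has the same scaling as the diffusion. Silvestre \cite{S1} proved the H\"older estimate for every \emph{bounded} drift, with measurable kernels in nondivergence form; see also \cite{CD,SS}. Hao and Zhang \cite{HZ} recently proved a Krylov estimate for homogeneous kernels which allows bounded drifts at order one.

For $\cL=-(-\Delta)^{1/2}$, Caffarelli and Vasseur \cite{CV} proved the H\"older estimate for every divergence-free $b\in L^\infty_t\BMO_x$, and deduced global regularity for the critical quasi-geostrophic equation. Another proof is in \cite{KN}, and general symmetric kernels in divergence form are treated in \cite{MM,NNSW}. In \cite{VV} the condition $\dv b=0$ is relaxed to a condition on the negative part of the divergence. These proofs use energy or duality, which are not available for \eqref{eq-isaacs}. As far as we know, it had not been decided whether the conclusion persists for such operators. The divergence-free counterexamples of Silvestre, Vicol and Zlato\v s \cite{SVZ} have supercritical drifts. Ours satisfy the hypothesis of \cite{CV}.

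We modify a given function by plane waves on successively finer scales. This is the lamination scheme of convex integration; see for instance \cite{MS}. Oscillations on separated scales were also used by Jiang and Xu \cite{JX} to disprove the integral Aleksandrov--Bakelman--Pucci estimate for the class of \cite{CS}. The construction rests on the following observations about the \emph{defect} $u_t+b\cdot\n u-\cI u$.

$\bullet$ Suppose that the defect is less than $(\nu+1)|\n u|$, with $\nu$ large. A traveling shear flow, whose size does not depend on $\nu$, makes it less than $\nu|\n u|$ on one third of the space and negative elsewhere.

$\bullet$ The next shear is needed only on that third. So the shears add up to a bounded element of $\BMO$, however many there are. This is the classical mechanism behind \cite{GJ}.

$\bullet$ A shear can also multiply $|\n u|$ by a much larger factor than the defect. After enough steps, even a very weak nonlinearity absorbs what remains.

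$\bullet$ The equation is local in time. The errors made in cutting off the waves can therefore be averaged away by a corrector that oscillates much faster in $t$ than in $x$.

\subsection{Outline of Paper}
Section \ref{sec-pre} computes the operators on plane waves and gives a test for linearity. Section \ref{sec-ref} contains the basic perturbation step and the $\BMO$ estimate. In Section \ref{sec-def} we choose the waves and iterate. The main theorems are stated and proved in Section \ref{sec-loss}.

\subsection{Notations}
\begin{enumerate}
\item $C_b^\infty$ is the space of smooth functions that are bounded together with all their derivatives.
\item $\T=\R/2\pi\mathbb Z$, and $\av{f}$ is the mean of $f$ over $\T$ or $\T^j$. We write $I=\{|z|\le\pi/3\}$ and $I'=\{\pi/3\le|z|\le\pi\}$ for two closed arcs covering $\T$.
\item $\|b\|_{\BMO}=\sup_Q\inf_{c\in\R^n}|Q|^{-1}\int_Q|b-c|$, where $Q$ runs over cubes.
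\item $E_t=\{x:(x,t)\in E\}$ for $E\subset\R^{n+1}$.
\item $\cX$ is the space of even continuous functions on $S^{n-1}$ with the maximum norm $\|\cdot\|$, and $e_\xi(\theta)=|\xi\cdot\theta|$.
\end{enumerate}

\section{Preliminaries}\label{sec-pre}

By rescaling time we assume in all proofs that $\Lambda|S^{n-1}|=1$. Undoing this normalization multiplies the drift by $\Lambda|S^{n-1}|$.

For $u\in C_b^\infty$ define $\bD u(x,t)\in\cX$ by
\[
\bD u(x,t)(\theta)=\int_0^\infty\mu(u,x,r\theta,t)\,\frac{dr}{r^2}.
\]
It is continuous in $(x,t)$. Since $|\mu|\le\min\{4\|u\|_\infty,r^2\|D_x^2u\|_\infty\}$, every Isaacs operator satisfies
\begin{equation}\label{eq-interp}
\|\bD u\|+|\cI(v+u)-\cI v|\le C\|u\|_\infty^{1/2}\|D_x^2u\|_\infty^{1/2}.
\end{equation}
If $\cL\in\fL_*$, then $\cL u=\int_{S^{n-1}}\bD u\,K\,d\theta$. Hence an Isaacs operator built from $\fL_*$ has the form $\cI u=F(\bD u)$, where
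\begin{equation}\label{eq-F}
F:\cX\to\R\ \text{ is $1$-Lipschitz and positively homogeneous of degree one.}
\end{equation}
The functions $e_\xi$, $\xi\in S^{n-1}$, span a dense subspace of $\cX$. This follows from the Hahn--Banach theorem and the classical fact that an even signed measure on the sphere which annihilates every $e_\xi$ is zero \cite[Section 3.5]{Sc}.

For $\phi\in C^\infty(\T)$ put
\[
\sD\phi(z)=\int_0^\infty\bigl(\phi(z+r)+\phi(z-r)-2\phi(z)\bigr)\frac{dr}{r^2},
\qquad\text{so that}\quad \sD e^{ijz}=-\pi|j|e^{ijz}.
\]

\begin{lemma}\label{lem-plane}
Let $\chi\in C_c^\infty(\R^{n+1})$, $\phi\in C^\infty(\T)$, $|\xi|=1$, $c\in\R$ and $z=N(\xi\cdot x-ct)$. Then, uniformly on $\R^{n+1}$ as $N\to\infty$,
\[
\bD\bigl[N^{-1}\chi\,\phi(z)\bigr]=\chi\,\sD\phi(z)\,e_\xi+O(N^{-1}\log N).
\]
\end{lemma}

\begin{proof}
Let $v=N^{-1}\phi(z)$. A change of variables gives $\bD v=\sD\phi(z)e_\xi$. Omitting $t$, we have
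\[
\mu(\chi v)-\chi\,\mu(v)=v\,\mu(\chi)+\sum_\pm\bigl(\chi(x\pm y)-\chi(x)\bigr)\bigl(v(x\pm y)-v(x)\bigr).
\]
For $|y|=r$ this is bounded by $CN^{-1}\min\{r^2,1\}+C\min\{r,1\}\min\{r,N^{-1}\}$. Integrate against $r^{-2}dr$.
\end{proof}

The next lemma says that superpositions of plane waves detect every nonlinearity.

\begin{lemma}\label{lem-linear}
Suppose that $F$ satisfies \eqref{eq-F} and is not linear. Then there are unit vectors $\xi_1,\dots,\xi_j$ and nonconstant real trigonometric polynomials $\varphi_1,\dots,\varphi_j$ such that
\begin{equation}\label{eq-gap}
\mathfrak g:=\Bigl\langle F\Bigl(\sum_{i=1}^j\sD\varphi_i(z_i)\,e_{\xi_i}\Bigr)\Bigr\rangle\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that all these means vanish. The functions $\sD\varphi$ are dense in the space of $L^1(\T)$ functions with mean zero. Hence $\mathbb E\,G(Y_1,\dots,Y_j)=0$ for all independent bounded random variables $Y_i$ with mean zero, where
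\[
G(y)=F\Bigl(\sum y_ie_{\xi_i}\Bigr)-\sum y_iF(e_{\xi_i}).
\]
We show by induction on $j$ that $G=0$. If $j=1$, then $G(1)=0$ and $G(1)+G(-1)=0$, so $G=0$ by homogeneity. If $j\ge2$, then $G$ vanishes on the coordinate hyperplanes, and so $|G(y)|\le2\min_i|y_i|$. Fix $y$. Let $Y_i=y_i$ with probability $1-\vep$, and $Y_i=-y_i(1-\vep)/\vep$ otherwise. Then
\[
0=\mathbb E\,G(Y)=(1-\vep)^jG(y)+O(\vep)+O(\vep^{j-1}),
\]
where the last term comes from the event that every $Y_i$ takes its second value. Thus $G(y)=0$. So $F$ is linear on a dense subspace, hence on $\cX$, a contradiction.
\end{proof}

All the operators $\cF$ in this paper have the form
\begin{equation}\label{eq-cF}
\cF u=a(x,t)\,\cI u-w(x,t)\cdot\n u+H(|\n u|).
\end{equation}
Here $\cI$ is as in \eqref{eq-isaacs}, the coefficients $a,w$ are smooth for $t<T$ with $|a-1|\le1/2$ and $|w|\le1$, and $H$ is Lipschitz with $H(0)=0$. We fix a smooth nondecreasing $\eta:\R\to[0,1]$ with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$.

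\begin{lemma}\label{lem-comp}
Let $u$ solve \eqref{eq-main} with a $B$-drift, let $J=[t_0,t_1]\subset[0,T)$, and let $v\in C_b^\infty(\R^n\times J)$. If $v_t+b\cdot\n v\le\cF v$, then
\[
\sup_{\R^n\times J}(v-u)=\sup_{\R^n}(v-u)(\cdot,t_0).
\]
If $v_t+b\cdot\n v\ge\cF v$, the same holds for $u-v$.
\end{lemma}

\begin{proof}
Subtract $\vep(t-t_0)+C\eta(|x|/\rho-1)$ from $v$, where $C>\osc(v-u)$. By \eqref{eq-interp}, the result is a strict subsolution for large $\rho$. Its difference with $u$ attains a maximum, and by the definition of viscosity solution this can happen only at $t=t_0$. Let $\rho\to\infty$ and then $\vep\to0$. The second statement is proved in the same way.
\end{proof}

\section{A refinement step for subsolutions}\label{sec-ref}

In this section and the next we fix $F$ as in \eqref{eq-F} and a compact time interval $J$, and we put $\Omega=\R^n\times\operatorname{int}J$.

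\subsection{States and waves}
A \emph{state} is a triple $S=(p,h,m)\in\R^n\times\cX\times\R$, with norm $|p|+\|h\|+|m|$. Its \emph{defect} is the $1$-Lipschitz function
\[
R(S)=m-F(h).
\]
The state of a pair $(u,b)$ at a point is $(\n u,\bD u,u_t+b\cdot\n u)$. We also write $R$ for its defect, as a function of $(x,t)$.

\begin{definition}
A pair $(u,b)$ is admissible if $u\in C_b^\infty(\R^n\times J)$, $b\in C_c^\infty(\Omega;\R^n)$, $\dv b=0$, and $\{R\ge-c\}$ is a compact subset of $\Omega$ for some $c>0$. Its defect set is $\cD=\{R\ge0\}$.
\end{definition}

A \emph{wave} consists of orthonormal vectors $\xi,\zeta$, a speed $V\in\R$, a function $\phi\in C^\infty(\T)$, and a function $g\in C(\T)$ with $\av g=0$. It turns a state $S$ into the closed curve $S^*=(p^*,h^*,m^*)$ given by
\begin{equation}\label{eq-wave}
p^*=p+\phi'(z)\,\xi,\qquad h^*=h+\sD\phi(z)\,e_\xi,\qquad m^*=m-V\phi'(z)+g(z)\,\zeta\cdot p .
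\end{equation}
We write $R^*(z)=R(S^*(z))$.

\begin{definition}
A target is an open set $\cG$ of states which contains $\{R<0\}$ and is stable under decreasing $m$. A state splits into $\cG$ at cost $\beta$ if there is a wave with $|g|\le\beta$ and $S^*(\T)\subset\cG$. The splitting is sparse if, in addition, $R^*<0$ on $I'$.
\end{definition}

The conditions on $S^*$ are open, so after mollification we may assume that $g$ is smooth. The cost places no bound on $V$ or $\phi$.

\subsection{Key Lemma}

\begin{lemma}\label{lem-key}
Let $(u,b)$ be admissible, and suppose that its state at each point of $\cD$ splits into the target $\cG$ at cost $\beta$. Let $O\subset\Omega$ be an open neighborhood of $\cD$, and let $\tau,r>0$. Then there is an admissible pair $(\tilde u,\tilde b)$, with defect set $\tilde\cD\subset O$, such that

$(a)$ $|\tilde u-u|\le\tau$, $|\tilde b-b|\le\beta+1$ and $\supp(\tilde b-b)\subset O$;

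$(b)$ the state of $(\tilde u,\tilde b)$ lies in $\cG$ at every point;

$(c)$ if the splittings are sparse, then $|\tilde\cD_t\cap Q|\le|Q|/2$ for every $t$ and every cube $Q$ of side $r$.
\end{lemma}

\begin{proof}
We may assume that $\cD\ne\emptyset$.

(i) \emph{Finitely many waves.} For $X\in\cD$ choose a wave as in the hypothesis, and let $S_X^*$ be the resulting curve. Choose $\vep_X\in(0,1)$ so that every state within $3\vep_X$ of $S^*_X(\T)$ lies in $\cG$. In the sparse case we also require that $R<0$ within $3\vep_X$ of $S_X^*(I')$.

For $Y\in\Omega$, let $\Sigma_X(Y,z)$ be the state obtained by applying the same wave to the state $S(Y)$ at $Y$, and then adding $(b(Y)-b(X))\cdot\xi\,\phi'(z)$ to the last component. Choose an open neighborhood $U_X\Subset O$ of $X$ such that $\Sigma_X(Y,z)$ is within $\vep_X$ of $S^*_X(z)$ for all $Y\in U_X$ and $z\in\T$.

We keep finitely many $U_X$ that cover $\cD$. Choose $0<\vep\le\min\vep_X$ so small that $E=\{R\ge-3\vep\}$ is a compact subset of their union. Let $C_*\ge0$ bound $R$ on all the segments from $S(Y)$ to $\Sigma_X(Y,z)$, for $Y\in U_X$ and $z\in\T$. Finally, choose $\rho>0$ so that each set of diameter at most $(1+2\sqrt n)\rho$ which meets $E$ lies in some $U_X$.

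(ii) \emph{A corrector in time.} For $M\ge1$ introduce the coordinates
\[
s_0=Mt/\rho,\qquad s_i=(x_i+Mt)/\rho\quad(1\le i\le n).
\]
We call the closed unit lattice cubes in these coordinates \emph{cells}. They have diameter at most $(1+2\sqrt n)\rho$. Fix a smooth $1$-periodic function $\vartheta$ such that $\vartheta'\le\vep/(n+1)$ everywhere and $\vartheta'\le-C_*-3$ near the integers. Put
\[
\Theta=\frac\rho M\sum_{i=0}^n\vartheta(s_i).
\]
Then $\Theta_t=\sum\vartheta'(s_i)$. So $\Theta_t\le\vep$ everywhere, and $\Theta_t\le-C_*-2$ near the boundary of each cell. On the other hand $\Theta$, $\n\Theta$ and $\bD\Theta$ are $O(1/M)$, by \eqref{eq-interp}. We fix $M$ so large that
\[
|\Theta|\le\tau/2,\qquad (1+\|b\|_\infty+\beta)|\n\Theta|+\|\bD\Theta\|\le\vep/2 .
\]

(iii) \emph{The new pair.} Only finitely many cells $Z$ meet $E$. For each of them choose $X$ with $Z\subset U_X$, and use the wave of $X$ on $Z$. Take $\chi_Z\in C_c^\infty(\operatorname{int}Z)$ with $0\le\chi_Z\le1$ such that $\Theta_t\le-C_*-2$ on $Z\cap\{\chi_Z<1\}$. Let $G$ be a periodic primitive of $g$, and set
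\begin{align*}
z_Z&=N\bigl(\xi\cdot x-(V+b(X)\cdot\xi)\,t\bigr),\\
\tilde u&=u+\Theta+\sum_ZN^{-1}\chi_Z\,\phi(z_Z),\\
\tilde b&=b+\sum_Z(\zeta\,\partial_\xi-\xi\,\partial_\zeta)\bigl[N^{-1}\chi_Z\,G(z_Z)\bigr].
\end{align*}
Then $\dv\tilde b=0$, and $\tilde b=b+\chi_Z\,g(z_Z)\zeta+O(1/N)$ on $Z$. This gives $(a)$ for large $N$.

We compute the new state $\tilde S$ by Lemma \ref{lem-plane}. The product of the two oscillating terms in $\tilde b\cdot\n\tilde u$ vanishes to leading order, because $\zeta\cdot\xi=0$. For large $N$ we obtain, up to an error of norm at most $\vep$,
\[
\tilde S\approx
\begin{cases}
(1-\chi_Z)S+\chi_Z\,\Sigma_X(\cdot,z_Z)+(0,0,\Theta_t)&\text{on a cell $Z$ that meets $E$},\\
S+(0,0,\Theta_t)&\text{outside these cells}.
\end{cases}
\]
Outside these cells $R(\tilde S)\le-\vep$. So $(\tilde u,\tilde b)$ is admissible and $\tilde\cD\subset O$. On $Z\cap\{\chi_Z<1\}$ we have $R(\tilde S)\le C_*-(C_*+2)+\vep<0$. On $\{\chi_Z=1\}$ the state $\tilde S$ is obtained by decreasing $m$ from a state within $3\vep_X$ of $S_X^*(z_Z)$. This proves $(b)$.

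(iv) \emph{Density.} In the sparse case the same argument shows that
\[
\tilde\cD\subset\bigcup_Z\bigl(\operatorname{int}Z\cap\{z_Z\in I\}\bigr).
\]
The sets $(\operatorname{int}Z)_t\cap Q$ are disjoint and convex. Integrating along lines parallel to $\xi$, we see that $\{z_Z\in I\}$ occupies one third of each of them, up to a measure $O(1/N)$ uniformly in $t$ and $Q$. This gives $(c)$ for large $N$.
\end{proof}

\subsection{BMO estimate}

\begin{lemma}\label{lem-bmo}
Let $(U,0)$ be admissible, let $O_0\subset\Omega$ be an open neighborhood of its defect set, and let $\tau>0$. Suppose that Lemma \ref{lem-key} is applied finitely many times in succession, always with sparse splittings of cost $\beta$. Then the parameters of each application can be chosen, in terms of the preceding ones only, so that the final pair $(u,b)$ satisfies
\[
|u-U|\le\tau,\qquad \cD\cup\supp b\subset O_0,\qquad \sup_t\|b(\cdot,t)\|_{\BMO}\le C(n)(\beta+1).
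\]
\end{lemma}

\begin{proof}
The $i$-th application uses parameters $O_{i-1}$, $2^{-i}\tau$, $r_i$ and produces $(u_i,b_i)$ with defect set $\cD_i$. Here $b_0=0$, $r_1=1$, and each $r_i$ is a power of $2$. After this application we choose an open set $O_i$ with $\cD_i\subset O_i\subset O_{i-1}$, and a number $r_{i+1}<r_i$, such that:
\begin{enumerate}
\item $b_i(\cdot,t)$ oscillates by at most $1$ on cubes of side $r_{i+1}$, for all $t$;
\item the union $W_i(t)$ of the dyadic cubes of side $r_{i+1}$ that meet $(O_i)_t$ has density at most $2/3$ in each dyadic cube of side $r_i$, for all $t$.
\end{enumerate}
To see that (2) can be achieved, let $\cD_i^\rho$ be the $\rho$-neighborhood of the compact set $\cD_i$. If $\rho_l\to0$ and $t_l\to t$, then $\limsup_l(\cD_i^{\rho_l})_{t_l}\subset(\cD_i)_t$. Only finitely many dyadic cubes of side $r_i$ are involved. By Fatou's lemma and $(c)$, for small $\rho$ every slice of $\cD_i^\rho$ has density at most $2/3$ in each of them. It remains to take $O_i$ and $r_{i+1}$ so small that $W_i(t)\subset(\cD_i^\rho)_t$.

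Fix $t$ and a cube $Q$ with center $x_Q$. Let $j$ be the last application for which $r_j$ is at least the side of $Q$, and let $j=1$ if there is none. Then $b_{j-1}$ oscillates by at most $1$ on $Q$. For $l\ge j+2$, the function $(b_l-b_{l-1})(\cdot,t)$ is supported in $W_{j+1}(t)\cap\dots\cap W_{l-1}(t)$. By (2), this set has density at most $(2/3)^{l-j-1}$ in each dyadic cube of side $r_{j+1}$. Such cubes of total volume at most $3^n|Q|$ cover $Q$. Therefore
\[
\frac1{|Q|}\int_Q|b(x,t)-b_{j-1}(x_Q,t)|\,dx\le1+(\beta+1)\Bigl(2+3^n\sum_{i\ge1}(2/3)^i\Bigr).
\]
The other assertions follow directly from Lemma \ref{lem-key}.
\end{proof}

\section{Removal of the Defect}\label{sec-def}

We now show that the defect can be removed wherever the gradient does not vanish, by a drift whose $\BMO$ norm does not depend on the size of the defect.

\subsection{Special waves}
Fix $k,\ell\in C^\infty(\T)$ such that
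\[
\av k=\av\ell=1,\qquad k\le-1\ \text{ on }I',\qquad 0\le\ell\le2,\qquad \ell=0\ \text{ on }I .
\]
Let $\phi_0$ be a periodic primitive of $\sqrt2\,(k-1)$, and put
\[
C_0=\max k\ge1,\qquad C_1=\max|\sD\phi_0|,\qquad \nu_*=\max\{2(C_1+1),\,4\pi C_0\}.
\]
These are absolute constants, and so is $C$ in this subsection. Given a state and a wave, write $f(z)=F(h^*(z))-F(h)$. Then
\begin{equation}\label{eq-Rstar}
R^*=R-V\phi'+g\,\zeta\cdot p-f,\qquad |f|\le|\sD\phi|,
\end{equation}
and $\av f=0$ if $F$ is linear.

\begin{lemma}\label{lem-speed}
Let $\nu\ge\nu_*$. Every state with $0\le R<(\nu+1)|p|$ splits sparsely into $\{R<\nu|p|\}$ at cost $C$.
\end{lemma}

\begin{proof}
Note that $p\ne0$. Choose orthonormal $\xi,\zeta$ with $\xi\cdot p=\zeta\cdot p=|p|/\sqrt2$, and set
\[
\phi=|p|\phi_0,\qquad V=-\nu/\sqrt2,\qquad (\zeta\cdot p)\,g=f-\av f+(C_1+1)|p|(\ell-1).
\]
Then $\av g=0$ and $|g|\le\sqrt2(3C_1+1)$. Since $R-\av f<(\nu+1+C_1)|p|$, \eqref{eq-Rstar} gives
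\[
R^*=R-\av f+\nu|p|(k-1)+(C_1+1)|p|(\ell-1)<|p|\bigl(\nu k+(C_1+1)\ell\bigr).
\]
On $I'$ the right side is nonpositive. On $I$ it equals $\nu k|p|$, and $k|p|=p^*\cdot p/|p|\le|p^*|$.
\end{proof}

The remaining special waves have $V=0$ and follow one rule. Suppose that $\xi,\zeta,\phi$ are given with $\zeta\cdot p>0$, together with a number $\bar R>\max\{0,R-\av f\}$. We define $g$ by
\begin{equation}\label{eq-rule}
(\zeta\cdot p)\,g=f-\av f+\bar R\,(k-1).
\end{equation}
Then $\av g=0$ and $R^*<\bar Rk$ by \eqref{eq-Rstar}. Hence
\begin{equation}\label{eq-rule2}
R^*<0\ \text{ on }I',\qquad R^*<C_0\bar R\ \text{ on }I,\qquad |g|\le C\,\frac{\max|\sD\phi|+\bar R}{\zeta\cdot p}.
\end{equation}

\begin{lemma}\label{lem-amp}
$(a)$ Let $F$ be linear, let $A\ge1$, and let $\gamma\ge0$ be continuous and nondecreasing. Every state with
\[
0\le R<\min\{\nu_*|p|,\ \gamma(A|p|)/C_0\}
\]
splits sparsely into $\{R<\gamma(|p|)\}$ at cost $CA$.

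$(b)$ For general $F$ and any $\varkappa>0$, every state with $0\le R<\nu_*|p|$ and $\|h\|<\varkappa|p|$ splits sparsely at cost $C$ into
\[
\{R<0\}\cup\bigl\{R<\nu_*|p|,\ \|h\|<(\varkappa/2+2\pi)|p|\bigr\}.
\]
\end{lemma}

\begin{proof}
Take $\zeta=p/|p|$, a unit vector $\xi\perp p$, and $\phi=2A|p|\sin z$. Then $|\sD\phi|\le2\pi A|p|$, and $|p^*|\ge|\phi'|\ge A|p|$ on $I$.

For $(a)$, use \eqref{eq-rule} with $\bar R$ equal to the minimum in the statement, and apply \eqref{eq-rule2}.

For $(b)$, take $A=2C_0$ and $\bar R=(\nu_*+2\pi A)|p|$. On $I$ we have
\[
C_0\bar R=(\nu_*/2+2\pi C_0)A|p|\le\nu_*|p^*|
\]
and $\|h^*\|<(\varkappa+2\pi A)|p|\le(\varkappa/2+2\pi)|p^*|$. Again \eqref{eq-rule2} gives the result.
\end{proof}

\begin{lemma}\label{lem-P}
Let $F$ be linear, and let $P$ be a nonzero bounded linear functional on $\cX$. There is $c_P>0$ such that every state with $0\le R<c_P|p|$ splits sparsely into $\{R<|P(h)|\}$ at cost $C$.
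\end{lemma}

\begin{proof}
The continuous function $\xi\mapsto P(e_\xi)$ is not identically zero, so it is nonzero at two nonparallel unit vectors. Hence there is $c\in(0,1)$ such that for each $p$ we can find orthonormal $\xi,\zeta$ with $|P(e_\xi)|\ge c$ and $\zeta\cdot p\ge c|p|$.

Take $\phi=\pm(\zeta\cdot p)\cos z$, with the sign chosen so that $P(h)\,P(e_\xi)\,\sD\phi\ge0$ on $I$. Then $|P(h^*)|\ge c^2|p|$ on $I$. Put $c_P=c^2/C_0$, and use \eqref{eq-rule} and \eqref{eq-rule2} with $\bar R=c_P|p|\le\zeta\cdot p$.
\end{proof}

\subsection{Removable states}
For a nonconvex operator we do not choose the last waves explicitly. Let $\cR_0=\{R<0\}$, and let $\cR_i$ be the set of states that split into $\cR_{i-1}$ at cost $i$, not necessarily sparsely. The following facts hold by induction on $i$.

Each $\cR_i$ is a target, and $\cR_{i-1}\subset\cR_i$, as the wave with $\phi=g=0$ shows. Each $\cR_i$ is a cone, because $S$ and $\phi$ can be multiplied by the same positive number without changing $g$ or $V$. Finally,
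\begin{equation}\label{eq-shift}
(p,h,m+\|h_0\|)\in\cR_i\quad\Longrightarrow\quad(p,h+h_0,m)\in\cR_i .
\end{equation}
Indeed, \eqref{eq-shift} holds for $i=0$ by \eqref{eq-F}, and the increments in \eqref{eq-wave} do not depend on $h$ or $m$.

\begin{lemma}\label{lem-remove}
Suppose that \eqref{eq-gap} holds with $\mathfrak g>0$. Then there is $i_*$, depending only on $F$, such that $\cR_{i_*}$ contains every state with $R<\nu_*|p|$ and $\|h\|<13|p|$.
\end{lemma}

\begin{proof}
Let $\cR=\bigcup\cR_i$ and $\Gamma(p,h)=\sup\{m:(p,h,m)\in\cR\}$. Then $F(h)\le\Gamma(p,h)\le\infty$, and $\Gamma$ is lower semicontinuous because $\cR$ is open. We claim that
\begin{equation}\label{eq-super}
\Gamma(p,h)\ge\bigl\langle\Gamma(p+\phi'\xi,\ h+\sD\phi\,e_\xi)\bigr\rangle
\end{equation}
for every $\phi\in C^\infty(\T)$ and every unit vector $\xi$ with $p\notin\R\xi$.

Let $m$ be smaller than the right side. By lower semicontinuity there is $m^*\in C(\T)$ with mean $m$ which is strictly smaller than the integrand. Choose a unit vector $\zeta\perp\xi$ with $\zeta\cdot p>0$, and take $V=0$ and $g=(m^*-m)/(\zeta\cdot p)$. The curve $S^*(\T)$ is a compact subset of $\cR$, so it lies in $\cR_{i-1}$ for some $i\ge\max|g|$. Thus $(p,h,m)\in\cR_i$, which proves \eqref{eq-super}.

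Fix $p\ne0$. After a small change of the vectors in \eqref{eq-gap}, we still have $\mathfrak g>0$, and no two of $p,\xi_1,\dots,\xi_j$ are parallel. Let $A>0$. Each $\varphi_l'$ takes any given value only finitely often. So for each $i$,
\[
p+A\sum_{l<i}\varphi_l'(z_l)\,\xi_l\notin\R\xi_i\qquad\text{for almost every }(z_1,\dots,z_j).
\]
We may therefore apply \eqref{eq-super} successively with $\phi=A\varphi_i$ and $\xi=\xi_i$. Since $\Gamma\ge F$, we obtain $\Gamma(p,0)\ge A\mathfrak g$. As $A$ is arbitrary, $\Gamma(p,0)=\infty$.

By compactness, some $\cR_{i_*}$ contains $(p,0,\nu_*+26)$ for all $|p|=1$. A state as in the lemma has $p\neq0$ and $m+\|h\|<(\nu_*+26)|p|$. It belongs to $\cR_{i_*}$ by homogeneity and \eqref{eq-shift}.
\end{proof}

\subsection{Subsolutions through iterations}

\begin{thm}\label{thm-iter}
Let $(U,0)$ be admissible, with $\n U\ne0$ on its defect set. Let $O\subset\Omega$ be an open neighborhood of that set, and let $\tau>0$. In each of the following cases there is an admissible pair $(u,b)$ with
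\[
|u-U|\le\tau,\qquad\cD\cup\supp b\subset O,\qquad\sup_t\|b(\cdot,t)\|_{\BMO}\le B,
\]
whose defect $R=u_t+b\cdot\n u-F(\bD u)$ satisfies the stated inequality everywhere.

$(i)$ If \eqref{eq-gap} holds with $\mathfrak g>0$: $R<0$, with $B=B(n,F)$.

$(ii)$ If $F$ is linear, $q\in(0,1]$, and $\gamma\ge0$ is continuous and nondecreasing with $\liminf_{s\to\infty}s^{-q}\gamma(s)>0$: $R<\gamma(|\n u|)$, with $B=B(n,q)$.

$(iii)$ If $F$ is linear and $P$ is a nonzero bounded linear functional on $\cX$: $R<|P(\bD u)|$, with $B=B(n)$.
\end{thm}

\begin{proof}
We apply Lemma \ref{lem-key} repeatedly. The sparse applications are made as in Lemma \ref{lem-bmo}, with $\tau/2$ in place of $\tau$.

By compactness, $R<(\nu_*+i)|\n U|$ on the initial defect set for some integer $i\ge0$. After $i$ steps using Lemma \ref{lem-speed}, we have a pair with $R<\nu_*|\n u|$ everywhere. On its defect set, $|\n u|$ takes values in a compact set $E\subset(0,\infty)$.

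$(i)$ On this defect set $\|\bD u\|<\varkappa|\n u|$ for some $\varkappa$. The iterates of $\varkappa\mapsto\varkappa/2+2\pi$ tend to $4\pi<13$. So after finitely many steps using Lemma \ref{lem-amp}$(b)$, the states on the defect set lie in $\cR_{i_*}$, by Lemma \ref{lem-remove}. At this stage the $\BMO$ norm is at most $C(n)$.

We apply Lemma \ref{lem-key} $i_*$ more times, with targets $\cR_{i_*-1},\dots,\cR_0$, inside $O$ and changing $u$ by at most $\tau/2$ in total. This changes $b$ by at most $i_*(i_*+1)$ in the maximum norm, and gives $R<0$.

$(ii)$ Put $A=(2C_0)^{1/q}$ and
\[
\gamma_j(s)=\min\{\nu_*s,\ C_0^{-j}\gamma(A^js)\},\qquad j\ge0 .
\]
For large $j$ we have $C_0^{-j}\gamma(A^js)\ge c\,2^js^q$ on $E$, with $c>0$ independent of $j$. So we can fix $j$ with $\gamma_j(s)=\nu_*s$ on $E$. Since $A\ge C_0$,
\[
\gamma_l(s)=\min\{\nu_*s,\ \gamma_{l-1}(As)/C_0\}\qquad(l\ge1).
\]
Thus $j$ steps using Lemma \ref{lem-amp}$(a)$ lead to $R<\gamma_0(|\n u|)\le\gamma(|\n u|)$. All the steps are sparse and have cost $CA$.

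$(iii)$ Proceed as in $(ii)$ with $q=1$ and $\gamma(s)=c_Ps$. Then make one more step using Lemma \ref{lem-P}. The number of steps depends on $P$, but their cost does not.
\end{proof}

\section{Loss of Continuity}\label{sec-loss}

\subsection{Barriers}
Let $t_i=T(1-4^{-i})$ and $J_i=[t_i,t_{i+1}]$ for $i\ge0$. Choose a smooth nonincreasing function $d:[0,T)\to(0,1/8]$ with $d=2^{-i-3}$ near $t_i$. Then $\int_0^Tdt/d(t)\le24T$. For $j=0,2$ put
\[
\Phi_j(x,t)=\eta\Bigl(\frac{1-|x|}{d(t)}-j\Bigr).
\]
These functions are smooth for $t<T$ and nondecreasing in $t$. They satisfy $|\n\Phi_j|\le C/d$ and $|D_x^2\Phi_j|\le C/d^2$. By \eqref{eq-interp}, there is a constant $C_2$, depending only on $n$ and the Lipschitz constant of $H$, such that
\[
|\cF\Phi_j|+\|\bD\Phi_j\|\le C_2/d(t)
\]
for all $\cF$ as in \eqref{eq-cF}. Let $\omega(t)=(C_2+1)\int_0^tds/d(s)$. Given $\delta$, we fix $T$ so small that $\omega\le\delta/2$. Set
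\[
U=\Phi_2-\omega,\qquad O_i=\{(x,t)\in\R^n\times J_i:\ \partial_t\Phi_2>0\}.
\]
The set $O_i$ is open and relatively compact in $\R^n\times\operatorname{int}J_i$. On $O_i$ we have $\n U\ne0$ and
\begin{equation}\label{eq-shell}
1-3d(t)<|x|<1-2d(t).
\end{equation}
For any $F$ as in \eqref{eq-F} we have $U_t-F(\bD U)\le\partial_t\Phi_2-1$. So $(U,0)$ is admissible on $J_i$, with defect set in $O_i$. Hence Theorem \ref{thm-iter} applies on each $J_i$, with
\begin{equation}\label{eq-choice}
O=O_i,\qquad\tau=2^{-i-3}\delta .
\end{equation}

\begin{lemma}\label{lem-barrier}
Let $(u_i,b_i)$ be the pairs given by Theorem \ref{thm-iter} with the choices \eqref{eq-choice} and a common constant $B$. Let $\cF$ be as in \eqref{eq-cF}, and suppose that $\partial_tu_i+b_i\cdot\n u_i\le\cF u_i$ on $\R^n\times J_i$ for every $i$. Then $b=\sum b_i$ is a $B$-drift, and every solution of \eqref{eq-main} with \eqref{eq-data} satisfies \eqref{eq-jump}.
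\end{lemma}

\begin{proof}
The $b_i$ have disjoint supports in time. So $b$ is smooth for $t<T$, divergence-free, and has $\BMO$ norm at most $B$. As $b$ vanishes outside $B_1$, the John--Nirenberg inequality bounds $b(\cdot,t)$ in each $L^{2r}$, uniformly in $t$. By \eqref{eq-shell}, the measure of its support tends to zero. H\"older's inequality then gives $\|b(\cdot,t)\|_{L^r}\to0$.

By \eqref{eq-shell} we also have $b\cdot\n\Phi_0=0$. So $\Phi_0+\omega$ is a supersolution, and it lies above $u_0$ at $t=0$. Lemma \ref{lem-comp} gives $u\le\Phi_0+\delta/2$. This is the second part of \eqref{eq-jump}.

Comparing $u$ with $u_i$ gives
\[
\sup_{\R^n\times J_i}(U-u)\le\sup_{\R^n}(U-u)(\cdot,t_i)+2^{-i-2}\delta .
\]
Since $U(\cdot,0)\le u_0$, it follows that $u\ge U-\delta/2\ge\Phi_2-\delta$. Thus $u\ge1-\delta$ for $|x|\le1-3d(t)$. This is the first part of \eqref{eq-jump}.
\end{proof}

\subsection{Isaacs operators}

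\begin{thm}\label{thm-isaacs}
Let $n\ge2$, and let $\cI$ be an Isaacs operator \eqref{eq-isaacs} with all $\cL_{\alpha\beta}\in\fL_*$. If $\cI$ is not linear, then there are a constant $B$ and a sign $\iota\in\{1,-1\}$, depending only on $\cI$, with the following property. For each $\delta\in(0,1/2)$ there are $T>0$ and a $B$-drift $b$ such that, whenever
\[
u_t+b\cdot\n u=\cI u\quad\text{in }\R^n\times(0,T)
\]
and $\iota u(\cdot,0)$ satisfies \eqref{eq-data}, the function $\iota u$ satisfies \eqref{eq-jump}.
\end{thm}

\begin{proof}
Write $\cI u=F(\bD u)$. Then $F$ is not linear, so Lemma \ref{lem-linear} gives \eqref{eq-gap}. If $\mathfrak g>0$, take $\iota=1$ and combine Theorem \ref{thm-iter}$(i)$ with Lemma \ref{lem-barrier}.

If $\mathfrak g<0$, take $\iota=-1$. The function $-u$ solves the equation with the Isaacs operator $v\mapsto-\cI(-v)$, which corresponds to $h\mapsto-F(-h)$. For this functional and the polynomials $-\varphi_i$, the mean in \eqref{eq-gap} is $-\mathfrak g>0$. So the first case applies.
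\end{proof}

For linear operators the H\"older estimate is known \cite{CV,MM,NNSW}. Within this class of Isaacs operators, the Caffarelli--Vasseur estimate therefore characterizes the linear ones.

\subsection{Arbitrarily weak perturbations}

\begin{thm}\label{thm-weak}
Let $n\ge2$, $\cL\in\fL_*$, $\vep>0$ and $\delta\in(0,1/2)$. In each of the following cases there are $T>0$ and a $B$-drift such that every solution of \eqref{eq-main} with \eqref{eq-data} satisfies \eqref{eq-jump}. Here $B=C(n)\Lambda$ in $(a)$--$(c)$, and $B=C(n,q)\Lambda$ in $(d)$.

$(a)$ $\cF=\sup_\alpha\cL_\alpha$, for any family in $\fL$ containing two distinct members of $\fL_*$. This includes $\cM^+_\fL$ when $\lambda<\Lambda$.

$(b)$ $\cF u=a(x,t)\cL u$, for a suitable coefficient with $|a-1|\le\vep$ which is smooth for $t<T$ and uniformly continuous on $\R^n\times[0,T]$.

$(c)$ $\cF u=\cL u-w(x,t)\cdot\n u$, for a suitable vector field with $|w|\le\vep$ which is smooth for $t<T$ and uniformly continuous on $\R^n\times[0,T]$.

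$(d)$ $\cF u=\cL u+H(|\n u|)$, for any nondecreasing Lipschitz function $H$ such that $H(0)=0$ and $\liminf_{s\to\infty}s^{-q}H(s)>0$, where $q\in(0,1]$.
\end{thm}

\begin{proof}
In each case we verify the hypothesis of Lemma \ref{lem-barrier}. We may assume that $\vep\le1/2$, and we put $\vep_i=2^{-i}\vep$.

$(a)$ Let $\cL_1\ne\cL_2$ be the two members of $\fL_*$. Let $F$ and $P$ be the linear functionals corresponding to $(\cL_1+\cL_2)/2$ and $(\cL_1-\cL_2)/2$. Then $P\ne0$ and $\cF u\ge F(\bD u)+|P(\bD u)|$. Apply Theorem \ref{thm-iter}$(iii)$.

In the remaining cases $F$ corresponds to $\cL$.

$(b)$ Theorem \ref{thm-iter}$(iii)$ on $J_i$, with $P=\vep_iF$, gives a pair with $R<\vep_i|\cL u_i|$. Choose $\chi_i\in C_c^\infty(O_i)$ with $0\le\chi_i\le1$ and $\chi_i=1$ on the defect set. On $J_i$ put
\[
a=1+\vep_i\chi_i\tanh(M_i\,\cL u_i).
\]
Then $(a-1)\cL u_i\ge0$ everywhere. On the compact defect set, this quantity tends uniformly to $\vep_i|\cL u_i|$ as $M_i\to\infty$. So for large $M_i$ we have $R<(a-1)\cL u_i$ everywhere, which is the required inequality. Since $a-1$ is supported in $B_1$ and $\vep_i\to0$, setting $a(\cdot,T)=1$ makes $a$ uniformly continuous.

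$(c)$ Theorem \ref{thm-iter}$(ii)$ with $q=1$ and $\gamma(s)=\vep_is$ gives $R<\vep_i|\n u_i|$. Choose $\chi_i$ as in $(b)$, but supported in $O_i\cap\{\n u_i\ne0\}$, which contains the defect set. Put $w=-\vep_i\chi_i\n u_i/|\n u_i|$ on $J_i$, and $w(\cdot,T)=0$. Then $R<-w\cdot\n u_i$ everywhere.

$(d)$ Apply Theorem \ref{thm-iter}$(ii)$ with $\gamma=H$.
\end{proof}

\noindent{\it Remark.} Our drifts depend on time, and their $\BMO$ norm is bounded but not small. We make no claim about stationary drifts or drifts of small norm. The drift is also prescribed rather than computed from $u$, so these results do not imply blow-up for a quasi-geostrophic equation.

\end{document}
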